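\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\begin{document}

\title{On the uniqueness of solutions to systems of quadratic BSDEs: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delbaen, Hu and Richou showed that strong convexity gives uniqueness for a scalar quadratic BSDE at the critical exponential integrability. We study uniqueness for systems whose generator is a vector of quadratic forms in $z$ plus a Lipschitz term. In each dimension $N\geqslant2$, and up to a linear change of unknowns, there is exactly one fully coupled quadratic part for which bounded solutions are always unique. It is not convex. In the absence of a Lipschitz term, its solutions are unique as soon as a critical exponential belongs to the class (D). For purely quadratic generators, fully coupled or not, we also give a necessary and sufficient condition for existence and uniqueness with every bounded terminal condition.
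\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) go back to Bismut \cite{Bis} and to Pardoux and Peng \cite{PP}. Generators with quadratic growth in $z$ arise in utility maximization, stochastic differential games, market equilibria and the theory of martingales on manifolds.

In the scalar case, Kobylanski \cite{Kob} proved existence and uniqueness of bounded solutions. For unbounded terminal conditions, existence is due to Briand and Hu \cite{BH06}, and uniqueness was obtained for convex generators in \cite{BH08,DHR11}. Delbaen, Hu and Richou \cite{DHR15} reached the critical class for strongly convex generators: the exponential of $Y$ provided by the existence theorem need only be of class (D). Their proof rests on the uniform integrability of the stochastic exponential attached to the linearized equation.

For systems, the problem appears in Peng's list \cite{Peng}, and it is difficult even for bounded data. Small terminal conditions are covered by Tevzadze \cite{Tev}, and a large Markovian class by Xing and \v Zitkovi\'c \cite{XZ}. In general existence may fail \cite{FR}, and so may uniqueness \cite{Frei}. Results for large non-Markovian data are given in \cite{CN,HT,JZ,Jac,FHT}; see \cite{FHT26} for unbounded data. To our knowledge, those which apply to every bounded terminal condition need a diagonal or triangular quadratic part, possibly after a linear change of unknowns. The work closest to ours is that of Wang \cite{Wang}, on a two-parameter family of two equations driven by one Brownian motion. There, uniqueness holds for all bounded terminal conditions exactly when the parameters lie on a certain curve.

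We study the system
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T\big(f(Z_s)+h(s,Y_s,Z_s)\big)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\leqslant t\leqslant T,
\end{equation}
where $Y$ takes values in $\R^N$, each component of $f$ is a quadratic form, and $h$ is Lipschitz. We call $f$ \emph{fully coupled} if no linear change of unknowns splits off a smaller closed system for the generator $f$. Almost every $f$ is fully coupled.

Our main result, Theorem \ref{thm:unique}, decides the uniqueness question for all these systems. \emph{Let $N\geqslant2$ and let $f$ be fully coupled. Then \eqref{bsde} has at most one bounded solution for every terminal condition if and only if, after a linear change of unknowns, $f$ is the map $f_\star$ given by}
\begin{equation}\label{star}
f_\star^1(z)=\frac12|z^1|^2-\frac12\sum_{j=2}^N|z^j|^2,\qquad f_\star^j(z)=z^1\cdot z^j\quad(2\leqslant j\leqslant N).
\end{equation}
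The answer does not depend on $h$, on $T$, or on the dimension of $W$. For $f=f_\star$ and $h=0$, uniqueness extends to all solutions such that $e^{Y^1}$ is of class (D), which is the analogue of the critical case of \cite{DHR15}. Convexity, on the other hand, changes its role: a fully coupled system in which one component of $f$ is convex never has the uniqueness property.

Our second result, Theorem \ref{thm:wp}, concerns $h=0$ and an arbitrary quadratic $f$. It gives a necessary and sufficient condition for \eqref{bsde} to have exactly one bounded solution for every bounded $\xi$. The system must be a cascade of scalar equations and linear systems, each satisfying an inequality that we identify. Two questions are not settled here: uniqueness alone when $f$ is not fully coupled and no a priori bound holds, and principal parts that are not polynomial.

The proofs follow the linearized equation, whose stochastic exponential $S$ is now a matrix. Its link with linear BSDEs is studied in \cite{DT,Jac}. We show that uniqueness forces $e^{-\phi Y}\|vS\|$ to be a supermartingale for some linear form $\phi$ and some norm. Otherwise there is a bounded excursion of $Y$ that amplifies perturbations, and repeating it produces two solutions. Repeating an unstable block is also the idea behind the examples of \cite{Wang}, and our norm is modelled on the extremal norms of Barabanov \cite{Bar}. The supermartingale property turns out to be rigid, and a study of geodesics identifies $f$. The converse uses the convexity of the distance in nonpositive curvature, a classical tool for martingales on manifolds \cite{Em,Ken,Stu}.

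Section 2 treats the generator $f_\star$, and Section 3 derives the supermartingale property. The two classifications are proved in Sections 4 and 5.

We end with some notation. $W$ is a $d$-dimensional Brownian motion, $(\F_t)$ is its augmented filtration, and $\E_t=\E[\,\cdot\,|\F_t]$. A matrix $z\in\R^{N\times d}$ has rows $z^i$ and columns $z_k$. We write $x\otimes e=xe^\top$, and $(e_k)$ is the canonical basis of $\R^d$. For a subspace $F\subset\R^N$, $F^d$ is the set of matrices with columns in $F$. Linear forms are written as row vectors.

A \emph{solution} is a pair $(Y,Z)$ satisfying \eqref{bsde}, with $Y$ continuous and adapted, $Z$ predictable and $\int_0^T|Z|^2dt<\infty$ a.s. It is a \emph{bounded solution} if $Y$ is bounded and
$$\|Z\|_{\BMO}^2:=\sup_\tau\Big\|\E_\tau\int_\tau^T|Z|^2dt\Big\|_\infty<\infty,$$
where $\tau$ ranges over stopping times. We say that \emph{uniqueness holds} if two bounded solutions with the same terminal value always coincide.

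We use two facts from \cite{Kaz}. The energy inequalities state that $\E_\tau(\int_\tau^T|Z|^2dt)^n\leqslant n!\,\|Z\|_{\BMO}^{2n}$. The reverse H\"older inequality states that the stochastic exponential of a real continuous BMO martingale $m$ is uniformly integrable and satisfies $\E_\tau[(\mathcal E(m)_T/\mathcal E(m)_\tau)^p]\leqslant C$, where $p>1$ and $C$ depend only on the BMO norm.

When $h=0$, the homogeneity of $f$ and a deterministic time change show that the problem does not depend on $T\in(0,\infty]$. We then take $T=\infty$ whenever this is convenient.

\section{A fully coupled system with at most one solution}

The first assumption below is in force throughout the paper.

\paragraph{Assumption A.}
\begin{enumerate}
\item Each component of $f:\R^{N\times d}\to\R^N$ is a quadratic form.
\item The map $h(t,\omega,y,z)$ is predictable and uniformly Lipschitz in $(y,z)$, and $h(\cdot,0,0)$ is bounded.
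\end{enumerate}

\paragraph{Assumption B.} $N\geqslant 2$, and there is an invertible matrix $P$ such that $Pf(z)=f_\star(Pz)$ for all $z$.

\medskip
Define $N\times N$ matrices $A_k(z)$, linear in $z$, by $A_k(z)u=Df(z)(u\otimes e_k)$. A subspace $F$ is \emph{invariant} if $A_k(z)F\subset F$ for all $k$ and $z$. Equivalently, $f(z+w)-f(z)\in F$ whenever $w\in F^d$. In that case $f$ maps $F^d$ into $F$ and induces a quadratic map on $\R^N/F$, which defines the \emph{quotient system}. Thus $f$ is fully coupled when its only invariant subspaces are $0$ and $\R^N$. A \emph{minimal subspace} is a minimal nonzero invariant subspace.

\begin{rem}\label{rem:star}
\rm Let $b$ be the first basis vector of $\R^N$ and write $x=x^1b+x'$. For $f=f_\star$,
\begin{equation}\label{K}
A_k(z)=z_k^1I+K(z_k),\qquad\text{where}\quad K(x)u=u^1x'-\langle x',u\rangle b.
\end{equation}
The matrices $K(x)$ generate the Lie algebra $\mathfrak{so}(N)$, so $f_\star$ is fully coupled. For $h=0$ its solutions are the martingales of the metric $e^{2y^1}|dy|^2$, which is the cone over $\R^{N-1}$ without its apex. For $N=2$ this means that $e^{Y^1+iY^2}$ is a local martingale.
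\end{rem}

\begin{thm}\label{thm:star}
Let $f=f_\star$.
\begin{enumerate}
\item If $h=0$, then for any terminal condition there is at most one solution such that $e^{Y^1}$ is of class (D).
\item For any $h$, uniqueness holds.
\end{enumerate}
\end{thm}

\paragraph{Proof of Theorem \ref{thm:star}.}
Let $(Y,Z)$ and $(\tilde Y,\tilde Z)$ have the same terminal value. Write $Y=(Y^1,Y')$, $Z=(\zeta,\chi)$ and $r=e^{Y^1}$, and use the same notation with tildes. Put
$$\rho=|Y'-\tilde Y'|,\qquad \Delta=\big|re^{i(\rho\wedge\pi)}-\tilde r\big|.$$
Then $\Delta\leqslant r+\tilde r$, and $\Delta=0$ only if $Y=\tilde Y$.

Suppose first that $h=0$. We have
$$dr=r\big(\tfrac12|\chi|^2dt+\zeta\,dW\big),\qquad dY'=-\chi\zeta^\top dt+\chi\,dW.$$
The function $p\mapsto\cos(\sqrt p\wedge\pi)$ is $C^1$ and piecewise $C^2$ on $[0,\infty)$. So It\^o's formula applies to it and to $\rho^2$, and gives $d\Delta^2=\mu\,dt+\sigma\,dW$ with the following coefficients.

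On $\{\rho<\pi\}$, choose a unit vector $n$ with $Y'-\tilde Y'=\rho n$. Write $\chi=n\alpha+\beta$, where $\alpha$ is a row vector and $n^\top\beta=0$, and likewise for $\tilde\chi$. Set $\kappa=\sin\rho/\rho$, with $\kappa=1$ at $\rho=0$, and
$$w=re^{i\rho}(\zeta+i\alpha)-\tilde r(\tilde\zeta+i\tilde\alpha).$$
Then $\sigma=2\,\mathrm{Re}\big((re^{-i\rho}-\tilde r)w\big)$ and
\begin{equation}\label{drift}
\mu=|w|^2+r^2|\beta|^2+\tilde r^2|\tilde\beta|^2-2\kappa r\tilde r\,\beta\cdot\tilde\beta+r\tilde r(\kappa-\cos\rho)\big(|\beta|^2+|\tilde\beta|^2\big).
\end{equation}
Since $0\leqslant\kappa\leqslant1$ and $\kappa\geqslant\cos\rho$, we get
\begin{equation}\label{cvx}
\mu\geqslant|w|^2,\qquad|\sigma|\leqslant2\Delta|w|.
\end{equation}
On $\{\rho\geqslant\pi\}$ we have $\Delta=r+\tilde r$, and \eqref{cvx} holds with $w=r\zeta+\tilde r\tilde\zeta$.

By \eqref{cvx}, $(\Delta^2+\eps)^{1/2}$ is a local submartingale for each $\eps>0$. It is of class (D) and ends at $\sqrt\eps$. Hence $\Delta=0$, which proves the first statement.

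Now let $h$ be arbitrary and let both solutions be bounded. Then $\Delta$ is comparable to $|Y-\tilde Y|$. Put $m=|Z|^2+|\tilde Z|^2$. On $\{\rho<\pi\}$, \eqref{drift} gives $\mu\geqslant|w|^2+|r\beta-\tilde r\tilde\beta|^2-C\rho^2m$. Therefore, for some $c>0$,
$$\mu\geqslant c|Z-\tilde Z|^2-Cm\Delta^2.$$
This also holds on $\{\rho\geqslant\pi\}$, where $\Delta$ is bounded below. As $\mu\geqslant0$, the right-hand side may be multiplied by any $\eps\in(0,1]$.

As a function of $(y,\tilde y)$, $\Delta^2$ satisfies $|\nabla\Delta^2|\leqslant C\Delta$ on bounded sets, and $\nabla_y\Delta^2+\nabla_{\tilde y}\Delta^2=2\Delta^2b$. So $h$ changes the drift of $\Delta^2$ by at most $C\Delta^2(1+\sqrt m)+C\Delta|Z-\tilde Z|$. By Young's inequality the total drift is at least $-(C_\eps+C\eps m)\Delta^2$, with $C$ independent of $\eps$. Thus
$$\Delta_t^2\exp\Big(\int_0^t(C_\eps+C\eps m_s)\,ds\Big)$$
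is a local submartingale that vanishes at $T$. For small $\eps$ it is dominated by an integrable variable, by the energy inequalities. So $\Delta=0$.
\cqfd

\begin{rem}
\rm The exponent in the first statement is critical. Let $M\geqslant1$ be a continuous local martingale with $M_0=2$ and $M_T=1$. Then $Y=(\ln M,0,\dots,0)$ is a nonzero solution with $\xi=0$, and $e^{pY^1}$ is of class (D) for every $p<1$.
\end{rem}

\section{A supermartingale property implied by uniqueness}

Let $F$ be an invariant subspace. To a predictable, locally square integrable $Z$ we attach a process $X=X^Z$ in $\R^N$ and a process $S=S^Z$ of invertible operators on $F$:
$$X_t=\int_0^tZ_s\,dW_s-\int_0^tf(Z_s)\,ds,\qquad dS=S\sum_kA_k(Z)\,dW^k,\quad S_0=I.$$
If $U$ and $\beta$ take values in $F$ and $V$ in $F^d$, It\^o's formula shows that
\begin{equation}\label{lin}
dU=-\big(Df(Z)V+\beta\big)dt+V\,dW\quad\Longrightarrow\quad SU+\int_0^\cdot S\beta\,dt\ \text{ is a local martingale.}
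\end{equation}
We say that $F$ has \emph{property $(*)$} if there are a linear form $\phi$ on $\R^N$ and a norm on $F$ such that
\begin{equation}\tag{$*$}
\E\big[e^{-\phi X^z_t}\,\|vS^z_t\|\big]\leqslant\|v\|\qquad\text{for all }v\in F^*,\ t\geqslant0\text{ and constant }z\in\R^{N\times d}.
\end{equation}
Here $F^*$ carries the dual norm.

A \emph{geodesic} in the direction of a unit vector $e\in\R^d$ is a curve with $\ddot y=-2f(\dot y\otimes e)$. Let $B=s+e\cdot W$, stopped at its exit time $\sigma$ from a compact interval around $s$ on which $y$ is defined. Then
\begin{equation}\label{geo}
Y=y(B),\qquad Z=\dot y(B)\otimes e\,\one_{[0,\sigma]}
\end{equation}
is a bounded solution for $h=0$ and $T=\infty$.

\begin{prop}\label{prop:star}
Let $F$ be a minimal subspace, and suppose that $h=0$ or $F=\R^N$. If uniqueness holds, then $F$ has property $(*)$.
\end{prop}

\paragraph{Proof of Proposition \ref{prop:star}.}
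A \emph{control} is a bounded predictable process on a bounded interval $[0,\ell]$. Controls can be extended by zero. They can also be concatenated, the second one being chosen according to the past and driven by the later increments of $W$. The processes $X$ then add up and the processes $S$ multiply. We begin with a steering lemma.

\begin{lem}\label{lem:steer}
There are $\delta,L>0$ and an event $\Gamma_0\in\F_1$ with the following property. For $|x|\leqslant\delta$ there is a control on $[0,1]$, measurable in $x$, such that $|Z|\leqslant1$, $|X|\leqslant1$, $X_1=x$ on $\Gamma_0$, and
$$\E\big[|vS_1|\one_{\Gamma_0}\big]\geqslant e^{-L\delta}|v|\qquad\text{for all }v\in F^*.$$
\end{lem}

\paragraph{Proof of Lemma \ref{lem:steer}.}
For small $p$, the geodesic in direction $e_1$ with $y(0)=0$ and $\dot y(0)=p$ is defined on $[-1,1]$. The map $p\mapsto y(1)$ is a diffeomorphism near $0$. Use \eqref{geo} with $s=0$ and the interval $[-1,1]$, up to time $1$, and let $\Gamma_0=\{\sigma\leqslant1,\ B_\sigma=1\}$. Since $\E|S_1-I|=O(|p|)$, the expectation is at least $\frac12\P(\Gamma_0)|v|$ for small $p$.
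\cqfd

\noindent\emph{Step 1: a value function.} Taking the supremum over all controls, set
$$\Phi(y,v)=\sup\E\big[e^{-L|y+X_\ell|}\,|vS_\ell|\big]\in[0,\infty],\qquad y\in\R^N,\ v\in F^*.$$
This function is subadditive and absolutely homogeneous in $v$, positive for $v\ne0$, and satisfies
\begin{equation}\label{dpp}
\Phi(y+x,v)\leqslant e^{L|x|}\Phi(y,v),\qquad \E\,\Phi(y+X^z_t,vS^z_t)\leqslant\Phi(y,v).
\end{equation}
For the second inequality, note that $\Phi$ is a supremum of continuous functions, hence of countably many of them. Follow the constant control $z$ by the best among the first $n$ corresponding controls, and let $n\to\infty$.

Suppose that a subspace of $F^*$ is almost surely stable under every $S_t^z$. Taking brackets with $W^k$ shows that it is stable under every $A_k(z)$. By minimality of $F$, it is $0$ or $F^*$. By \eqref{dpp} this applies to $\{v:\Phi(0,v)<\infty\}$. So either $\Phi$ is finite everywhere, or $\Phi(0,v)=\infty$ for all $v\neq0$.

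\medskip\noindent\emph{Step 2: if $\Phi$ is finite, then $(*)$ holds.} Let $\mathcal C$ be the convex cone of finite functions $\Psi(y,v)$ that are seminorms in $v$ and satisfy \eqref{dpp}. It contains $\Phi$ and is stable under the translations $\Psi\mapsto\Psi(\cdot+x,\cdot)$. Normalize by $\sum_i\Psi(0,v_i)=1$, where $(v_i)$ is a basis of $F^*$. By Ascoli's theorem and Fatou's lemma, the normalized set is convex and compact for locally uniform convergence.

By the Schauder--Tychonoff theorem, a given translation has an eigenvector in $\mathcal C$. The elements of $\mathcal C$ with the same eigenvalue form a closed convex subcone, again stable under all translations. We repeat the argument along a countable dense set of translations and use compactness. This gives a common eigenvector, which by continuity has the form $\Psi(y,v)=e^{-\phi y}\|v\|$, with a nonzero seminorm. By \eqref{dpp} the kernel of this seminorm is stable under every $S^z_t$, so it is $0$. This is $(*)$.

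\medskip\noindent\emph{Step 3: if $\Phi$ is infinite, there is an expanding loop.} A \emph{loop} is a control with $X$ bounded, together with an event $\Gamma\in\F_\ell$ on which $X_\ell=0$.

Fix $v\neq0$ and take a control for which $\E[e^{-L|X_\ell|}|vS_\ell|]$ is large. By Fatou's lemma this quantity remains large if we stop the control when $|X|$ reaches a high level. Then append $m=\lceil|X_\ell|/\delta\rceil$ controls from Lemma \ref{lem:steer}, each with displacement $-X_\ell/m$. On the event that all of them succeed, $X$ returns to $0$. The conditional expectation of $|vS|$ on that event is at least $e^{-L\delta}e^{-L|X_\ell|}|vS_\ell|$. Therefore
$$\sup_{\text{loops}}\E\big[|vS_\ell|\one_\Gamma\big]=\infty\qquad\text{for all }v\ne0.$$

Consider the set of vectors $\E[S_\ell\eta]$, where the loop varies and $\eta$ is $\F_\ell$-measurable, $F$-valued and satisfies $|\eta|\leqslant\one_\Gamma$. This set is convex, since we can wait one unit of time and use $W_1$ to choose between two loops. It lies in no half-space, so it equals $F$.

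Let $(u_i)_{i\leqslant n}$ be an orthonormal basis of $F$. Choose loops and variables $\eta_i$ with $\E[S_\ell\eta_i]=4nu_i$. Run the $i$th loop with probability $1/(2n)$, and in that case put $\Xi u=\langle u,u_i\rangle\eta_i$. With the remaining probability $1/2$ do nothing, put $\Xi=0$, and exclude this case from $\Gamma$. We obtain a single loop and a random operator $\Xi$ on $F$ such that
\begin{equation}\label{loop}
\P(\Gamma)\leqslant\tfrac12,\qquad|\Xi u|\leqslant|u|\one_\Gamma,\qquad\E[S_\ell\Xi]=2I.
\end{equation}

\medskip\noindent\emph{Step 4: an expanding loop contradicts uniqueness.} Let $\eps_n=2^{-n}\eps$, $t_0=0$ and $t_{n+1}=t_n+\eps_n\ell$, with $\eps$ so small that $\lim t_n\leqslant T$. On $[t_n,t_{n+1}]$ run a copy of the loop compressed by Brownian scaling: time is multiplied by $\eps_n$ and the control by $\eps_n^{-1/2}$. Continue as long as every earlier copy has ended in its event $\Gamma$, and set $Z=0$ afterwards.

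Each copy starts from $X=0$, so $X$ is bounded. The number of copies has a geometric tail, so $Z\in\BMO$. Also $\int_0^T|Z|dt$ is bounded. By Gronwall's lemma, the solution of the forward equation
$$dY=-\big(f(Z)+h(t,Y,Z)\big)dt+Z\,dW,\qquad Y_0=0,$$
is bounded.

We look for a second solution $(Y+U,Z+V)$ with $U$ in $F$. In the time scale of any one copy, the equation for $(U,V)$ reads
\begin{equation}\label{pert}
dU=-\big(Df(Z)V+f(V)+k_t(U,V)\big)dt+V\,dW,\qquad0\leqslant t\leqslant\ell.
\end{equation}
The term $k$ comes from $h$. It vanishes at $(0,0)$ and has Lipschitz constant $O(\sqrt\eps)$.

We claim the following for small $\eps$ and $\theta>0$. Let $u\in F$ be known at the start of the copy, with $|u|\leqslant\theta$. Then \eqref{pert} has a solution with
$$U_0=u,\qquad |U_\ell|\leqslant\theta\one_\Gamma,\qquad \|U\|_\infty+\|V\|_{\BMO}\leqslant 2C\theta,$$
where $C$ depends only on $f$ and the loop.

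Given $(\tilde U,\tilde V)$, put $\beta=f(\tilde V)+k(\tilde U,\tilde V)$ and
$$w=\frac12\Big(u-\E_0\int_0^\ell S_s\beta_s\,ds\Big),\qquad U_t=S_t^{-1}\E_t\Big[S_\ell\Xi w+\int_t^\ell S_s\beta_s\,ds\Big].$$
Here $\E_0$ is the conditional expectation at the start of the copy. By martingale representation, $U$ solves the linear equation in \eqref{lin} for some $V$. By \eqref{loop}, $U_0=u$.

Let $[\beta]^2=\sup_t\|\E_t(\int_t^\ell|\beta|ds)^2\|_\infty$. Since $Z$ is bounded, $\E_t\sup_{s\geqslant t}|S_t^{-1}S_s|^2$ is bounded. Together with It\^o's formula for $|U|^2$, this gives
$$\|U\|_\infty+\|V\|_{\BMO}\leqslant C\big(\|u\|_\infty+[\beta]\big),\qquad|2w-u|\leqslant C[\beta],$$
and $(U,V)$ is linear in $(u,\beta)$. By the energy inequalities, on the ball of radius $2C\theta$ the map $(\tilde U,\tilde V)\mapsto\beta$ has Lipschitz constant $O(\theta+\sqrt\eps)$ for $[\,\cdot\,]$, and it vanishes at $0$. So $(\tilde U,\tilde V)\mapsto(U,V)$ is a contraction of this ball, and $|w|\leqslant\theta$ at the fixed point. This proves the claim.

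Start from a deterministic $u\neq0$ and apply the claim to each copy in turn. At the end of the first copy that fails to end in $\Gamma$ we have $U=0$, and we keep $(U,V)=(0,0)$ from then on. Thus $U$ is bounded, $U_T=0$, and $V\in\BMO$ by the geometric tail. We have two bounded solutions with the same terminal value and different initial values. So uniqueness forces $\Phi$ to be finite, and Step 2 concludes the proof.
\cqfd

Property $(*)$ yields a matrix version of the uniform integrability that is central in \cite{DHR15}.

\begin{lem}\label{lem:ui}
Suppose that $F$ has property $(*)$. Let $Z\in\BMO$ on $[0,\infty)$, with $\phi X$ bounded. Then $e^{-\phi X}\|vS\|$ is a supermartingale for each $v\in F^*$, and there are $p>1$ and $C$ such that $\E_t\sup_{s\geqslant t}|S_t^{-1}S_s|^p\leqslant C$ for all $t$.
\end{lem}

\paragraph{Proof of Lemma \ref{lem:ui}.}
Fix $t$ and $v\neq0$, and let $\Lambda_s=e^{-\phi(X_s-X_t)}\|vS_t^{-1}S_s\|$ for $s\geqslant t$. If $Z$ is a step process, $(*)$ and the independence of increments show that $\Lambda$ is a supermartingale. The general case follows by approximation in probability and Fatou's lemma.

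Being positive and continuous, $\Lambda$ is the product of an exponential $\mathcal E(m)$ and a nonincreasing process. The norm is Lipschitz, so comparing sums of squared increments gives $d\langle m\rangle=d\langle\ln\Lambda\rangle\leqslant C|Z|^2ds$. Hence $m$ is a BMO martingale whose norm is bounded independently of $t$ and $v$. Since $\|vS_t^{-1}S_s\|\leqslant C\|v\|\,\mathcal E(m)_s$, the reverse H\"older inequality and Doob's inequality give the result.
\cqfd

\section{The uniqueness result}

\begin{thm}\label{thm:unique}
Let $N\geqslant2$, let Assumption A hold, and let $f$ be fully coupled. Then uniqueness holds for \eqref{bsde} if and only if $f$ satisfies Assumption B.
\end{thm}

The theorem rests on the following rigidity statement, which we prove afterwards.

\begin{prop}\label{prop:rigid}
Let $F$ be a minimal subspace with property $(*)$ and $\dim F\geqslant2$.
\begin{enumerate}
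\item If $\phi$ vanishes on $F$, then $f$ vanishes on $F^d$.
\item Otherwise, the restriction of $f$ to $F^d$ has the form \eqref{star} in a suitable basis of $F$.
\end{enumerate}
\end{prop}

\paragraph{Proof of Theorem \ref{thm:unique}.}
Assumption B is sufficient by Theorem \ref{thm:star}. Conversely, if uniqueness holds, Proposition \ref{prop:star} gives $(*)$ for $F=\R^N$. The first case of Proposition \ref{prop:rigid} would give $f=0$, which is not fully coupled. So the second case holds.
\cqfd

Call an operator $G$ on $F$ \emph{dissipative} if $\|e^{tG}\|\leqslant1$ for all $t\geqslant0$. By the Lie product formula, these operators form a closed convex cone. Their eigenvalues have nonpositive real parts, and $vGu\leqslant0$ whenever $vu=\|v\|\,\|u\|$. Both $G$ and $-G$ are dissipative exactly when $G$ belongs to the Lie algebra $\mathfrak k$ of the compact group of linear isometries of $F$.

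\begin{lem}\label{lem:first}
Suppose that $F$ has property $(*)$.
\begin{enumerate}
\item For each $z$, the following operator is dissipative on $F$:
$$G(z)=\big(\tfrac12|\phi z|^2+\phi f(z)\big)I-\sum_k(\phi z_k)A_k(z).$$
\item If $\phi z=0$ and $\phi f(z)=0$, each extreme point of the unit ball of $F^*$ is an eigenvector of all the $A_k(z)$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{lem:first}.}
It\^o's formula gives $\E[e^{-\phi X^z_t}S^z_t]=e^{tG(z)}$, so the first statement follows from Jensen's inequality. In the second case, $\E\|vS_t^z\|\leqslant\|v\|$ and $\E[vS^z_t]=v$. Thus a unit vector $v$ is the barycenter of $vS^z_t/\|vS^z_t\|$ under the probability $\|vS^z_t\|\cdot\P$. If $v$ is extreme, then $vS^z_t\in\R v$ a.s., and so $vA_k(z)\in\R v$.
\cqfd

\paragraph{Proof of Proposition \ref{prop:rigid}, first case.}
By Lemma \ref{lem:first}, the extreme points of the dual ball are common eigenvectors of the $A_k(z)$, $z\in F^d$. They span $F^*$, which is therefore the direct sum of the common eigenspaces.

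Suppose that $f$ does not vanish on $F^d$. Then some common eigenvalue $\lambda=(\lambda_k(z))_k$ is not identically zero. For a corresponding eigenvector $v$, the expression
$$vDf(z)\tilde z=\sum_k\lambda_k(z)\,v\tilde z_k$$
is symmetric in $z,\tilde z\in F^d$. Hence $\lambda$ vanishes on $(\ker v)^d$. Two independent eigenvectors would force $\lambda=0$, so the eigenspace is a line $\R v$, with $\|v\|=1$. All extreme points other than $\pm v$ lie in the sum $F'$ of the other eigenspaces. Consequently $\|\alpha v+w\|=|\alpha|+\|w\|$ for $\alpha\in\R$ and $w\in F'$.

Now take any $z\in\R^{N\times d}$ and write $vS^z_t=\alpha_tv+w_t$ with $w_t\in F'$. We have $\E[e^{-\phi X^z_t}\alpha_t]=1+O(t)$, so $(*)$ gives $\E[e^{-\phi X^z_t}\|w_t\|]=O(t)$. As $t\to0$, $w_t/\sqrt t$ converges in law to the $F'$-component of $\sum_kvA_k(z)W^k_1$. By Fatou's lemma this component is zero. So $v$ is an eigenvector of every $A_k(z)$, and its kernel in $F$ is invariant. This contradicts the minimality of $F$.
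\cqfd

\paragraph{Proof of Proposition \ref{prop:rigid}, second case.}
From now on all vectors belong to $F$, all matrices $z$ belong to $F^d$, and $\phi$ is restricted to $F$. Let $n=\dim F$. Fix a unit vector $e\in\R^d$ and put
$$g(x)=f(x\otimes e),\qquad H(x)=(\phi x)^2-2\phi g(x).$$
We write $H(\cdot,\cdot)$ for the symmetric bilinear form of $H$. Note that $Dg(x)u=Dg(u)x$. By Lemma \ref{lem:first}, the operators
$$G(x)=\big(\tfrac12(\phi x)^2+\phi g(x)\big)I-(\phi x)Dg(x)$$
are dissipative. In Steps 1 to 5 we identify $g$.

\medskip\noindent\emph{Step 1: the form $H$ on $\ker\phi$.} For $x\in\ker\phi$ we have $G(x)=-\frac12H(x)I$, so $H(x)\geqslant0$. Moreover,
\begin{equation}\label{null}
x\in\ker\phi\ \text{ and }\ H(x)=0\quad\Longrightarrow\quad Dg(x)\in\R I.
\end{equation}
Indeed, $Dg(x)$ is then diagonalizable over $\R$, by the second part of Lemma \ref{lem:first}. Choose $w$ with $\phi w=\|\phi\|\,\|w\|=1$. Since $G(x)=0$, letting $\eps\to0^\pm$ in $G(x+\eps w)/|\eps|$ shows that $(\phi Dg(x)w)I-Dg(x)$ belongs to $\mathfrak k$. A real diagonalizable element of $\mathfrak k$ is zero, and \eqref{null} follows.

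Next, $H$ does not vanish identically on $\ker\phi$. To see this, let $\gamma=\phi g(w)$. From $\phi G(w)w\leqslant0$ we get $\gamma\geqslant\frac12$. If $H$ vanished on $\ker\phi$, then by \eqref{null} $Dg(w)$ would map $\ker\phi$ into $\R w$, and so $\tr Dg(w)=2\gamma$. Then $\tr G(w)=n(\frac12+\gamma)-2\gamma>0$, which is impossible.

\medskip\noindent\emph{Step 2: a monotonicity property.} Let $y$ be a geodesic in direction $e$, with velocity $x=\dot y$, so that $\dot x=-2g(x)$. A \emph{Jacobi field} is a solution of $\ddot U=-2Dg(x)\dot U$. Constants, $x(s)$, $sx(s)$ and derivatives of families of geodesics are Jacobi fields. We claim that, for $s$ between $s_0$ and $s_1$ in either order,
\begin{equation}\label{J}
e^{\phi y(s)}\|U(s)-U(s_1)\|\leqslant e^{\phi y(s_0)}\|U(s_0)-U(s_1)\|.
\end{equation}
Consider the solution \eqref{geo} on the interval with endpoints $s_0$ and $s_1$. The process $U(B)-U(s_1)$ solves the linear equation in \eqref{lin} with $\beta=0$. By Lemma \ref{lem:ui}, for $v\in F^*$,
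$$v\big(U(s)-U(s_1)\big)=\E\big[vS_\sigma\big(U(s_0)-U(s_1)\big)\one_{\{B_\sigma=s_0\}}\big].$$
The same lemma gives $\E[\|vS_\sigma\|\one_{\{B_\sigma=s_0\}}]\leqslant e^{\phi y(s_0)-\phi y(s)}\|v\|$, and \eqref{J} follows.

\medskip\noindent\emph{Step 3: geodesics with $\phi x(0)>0$.} Let $y(0)=0$. Take $s_0=0$ in \eqref{J}. The triangle inequality gives
$$\big(e^{\phi y(s)}-1\big)\|U(s_1)-U(0)\|\leqslant e^{\phi y(s)}\|U(s)-U(0)\|.$$
Dividing by $s$ and letting $s\downarrow0$, we obtain
\begin{equation}\label{bound}
\|U(s_1)-U(0)\|\leqslant\frac{\|\dot U(0)\|}{\phi x(0)}\qquad\text{for all }s_1>0\text{ in the domain of }y.
\end{equation}
With $U=x$, this shows that the geodesic is defined on $[0,\infty)$. With $U=sx(s)$, it shows that $x(s)=O(1/s)$. Finally, differentiate with respect to the initial velocity along a segment of the half-space $\{\phi>0\}$. By \eqref{bound}, \emph{any two geodesics with initial velocities in this half-space stay at a bounded distance for $s\geqslant0$.}

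\medskip\noindent\emph{Step 4: geodesics that turn back.} Let $O$ be the set of $x_0$ such that the geodesic with $y(0)=0$ and $x(0)=x_0$ has $\phi x(s)>0$ for some $s>0$, and $\phi x(s)<0$ for some $s<0$. This set is open. It is nonempty by Step 1, because the derivative of $\phi x(s)$ equals $H(x(s))$ when $x(s)\in\ker\phi$.

Let $x_0\in O$. Since $g$ is even, $s\mapsto y(-s)$ is also a geodesic. So Step 3 applies to both ends of $y$, after a shift of the parameter. Thus $y$ is defined on $\R$, $x(s)\to0$ as $|s|\to\infty$, all Jacobi fields are bounded, and $y(s)-y(-s)$ is bounded. Letting $s_1\to+\infty$ and then $s_1\to-\infty$ in \eqref{J}, we get
\begin{equation}\label{const}
U(s)\to0\ \text{ as }|s|\to\infty\quad\Longrightarrow\quad e^{\phi y(s)}\|U(s)\|\ \text{ is constant.}
\end{equation}
Taking $U=x$ shows that $\phi y(s)\to+\infty$ at both ends. By \eqref{J} with $s_0=0$, every Jacobi field then has a limit at each end.

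In particular $sx(s)\to c^\pm$, and $y(s)=c^\pm\ln|s|+o(\ln|s|)$, as $s\to\pm\infty$. The bounded distance property of Step 3 implies that $c^+=c^-=:c$, and that $c$ does not depend on $x_0\in O$. Since $s\frac{d}{ds}(sx)=sx-2g(sx)$, we have $2g(c)=c$.

Now apply \eqref{const} to $U(s)=(s-1)x(s)-c$, and compare $s=1$ with $s=0$:
\begin{equation}\label{cos}
e^{\phi y(1)}\|c\|=\|c+x_0\|\qquad\text{for all }x_0\in O.
\end{equation}
In particular $c\neq0$.

\medskip\noindent\emph{Step 5: identification of $g$.} The function $R(x_0)=e^{\phi y(1)}$ is real analytic on the set of initial velocities whose geodesic is defined on $[0,1]$. This set is open, star-shaped about $0$, and contains $O$. By \eqref{cos}, on $O$ the function $R$ is homogeneous of degree one in $c+x_0$. So Euler's identity
$$DR(x)(c+x)=R(x)$$
holds on $O$, and by analyticity it holds near $0$. Differentiating $e^{\phi y(s)}$ three times gives
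$$R(x)=1+\phi x+\tfrac12H(x)+\tfrac16\big((\phi x)H(x)-4H(x,g(x))\big)+O(|x|^4).$$
Put $M=Dg(c)$, so that $Mc=c$. The terms of degrees $0$, $1$ and $2$ in Euler's identity give
\begin{equation}\label{euler}
\phi c=1,\qquad H(c,\cdot)=0,\qquad H(x,Mx)=H(x).
\end{equation}
The second relation means $\phi M=\phi$. Also $G(c)=I-M$.

Suppose that $x\in\ker\phi$ is nonzero and $H(x)=0$. By \eqref{null}, $Mx=Dg(x)c\in\R c$. Then $G(c)$ has the eigenvalue $1$ on the plane spanned by $c$ and $x$, which is impossible. So $H$ induces a Euclidean structure on $F/\R c$. By \eqref{euler}, $I-M$ is skew-symmetric on this quotient, and it annihilates $c$. Hence $\tr G(c)=0$.

For $t\geqslant0$, the map $e^{tG(c)}$ therefore sends the unit ball into itself and preserves volume. So it is an isometry, and $G(c)\in\mathfrak k$. It follows that $(G(c+\eps x)-G(c))/|\eps|$ is dissipative for all $\eps\neq0$. Thus $\mathfrak k$ contains
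$$DG(c)x=(\phi x)G(c)+(\phi x)I-Dg(x).$$
We conclude that $Dg(x)-(\phi x)I\in\mathfrak k$ for all $x$.

Choose, independently of $e$, an inner product that is invariant under the isometries of $F$. Scale it so that $\phi=\langle b,\cdot\rangle$ for a unit vector $b$. Then
$$\langle Dg(x)u,w\rangle+\langle Dg(x)w,u\rangle=2(\phi x)\langle u,w\rangle.$$
Add the identities with $x$ and with $u$ in first position, and subtract the one with $w$ in first position. Using $Dg(x)u=Dg(u)x$, we find
$$Dg(x)u=(\phi x)u+(\phi u)x-\langle x,u\rangle b.$$
In an orthonormal basis starting with $b$, this says that $f(x\otimes e)=f_\star(x\otimes e)$, for all $x$ and all unit vectors $e$. Moreover $\mathfrak k$ contains the matrices $K(x)$ of \eqref{K}, hence $\mathfrak{so}(n)$. So the norm in $(*)$ is a multiple of the Euclidean norm.

\medskip\noindent\emph{Step 6: matrices of higher rank.} The quadratic map $\omega=f-f_\star$ vanishes on matrices of rank one. Hence $\omega(z)=\sum_{k<l}\omega_{kl}(z_k,z_l)$, where $\omega_{kl}(x,u)=\omega(x\otimes e_k+u\otimes e_l)$, $k\ne l$, is bilinear and antisymmetric. Put $J_k(z)u=D\omega(z)(u\otimes e_k)$, so that $A_k(z)=z^1_kI+K(z_k)+J_k(z)$.

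For a unit vector $v$, let $\perp$ denote the projection orthogonal to $v$. By $(*)$, the drift of $e^{-\phi X^z}|vS^z|$ at time $0$ is nonpositive. It\^o's formula turns this into
\begin{equation}\label{L}
\sum_k\Big(\tfrac12\big|vK(z_k)+(vJ_k(z))_\perp\big|^2-\tfrac12|z_k'|^2-z_k^1\,vJ_k(z)v^\top\Big)+\omega^1(z)\leqslant0.
\end{equation}
Here $|vK(x)|^2=\langle v,x'\rangle^2+(v^1)^2|x'|^2$.

Take $z=x\otimes e_k$, with $x=b$ or $v=b$. Then \eqref{L} reduces to $(v\,\omega_{kl}(x,\cdot))_\perp=0$ for all $l\neq k$. The choice $x=b$ shows that $\omega_{kl}(b,\cdot)$ is a multiple of the identity. It annihilates $b$, so it is zero. The choice $v=b$ then shows that $\omega^1=0$. Thus the first row and the first column of each $J_k(z)$ vanish.

Finally, let $z$ be arbitrary and take $v=b\cos\eps+u\sin\eps$, with $u$ a unit vector orthogonal to $b$. The left-hand side of \eqref{L} equals
$$-\eps\sum_k\langle u,J_k(z)z_k\rangle+O(\eps^2)=-2\eps\langle u,\omega(z)\rangle+O(\eps^2).$$
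It is nonpositive for both signs of $\eps$. So $\omega=0$.
\cqfd

\begin{rem}
\rm Every nontrivial linear combination of the components of $f_\star$ is an indefinite form. Hence uniqueness fails for every fully coupled $f$ with $N\geqslant2$ that has a convex or concave component, whatever $h$ is.

It also fails for Lebesgue almost every $f$ when $N\geqslant2$. Indeed, the invariance of a given subspace of dimension $m$, $0<m<N$, imposes more than $m(N-m)$ linear conditions on $f$, and these subspaces form a manifold of dimension $m(N-m)$. The maps satisfying Assumption B depend on at most $N^2$ parameters.
\end{rem}

\section{The existence and uniqueness result}

In this section $h=0$, $T=\infty$, and $f$ need not be fully coupled. We call the system \emph{well posed} if each bounded terminal condition has exactly one bounded solution. We say that it has an \emph{a priori bound} if, for each $R$, the initial values of bounded solutions with $|Y_\infty|\leqslant R$ form a bounded set.

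Let $\K$ be the cone of linear forms $\nu$ such that
$$\nu f(z)\leqslant0\qquad\text{whenever }\nu z=0.$$
For $\nu\in\K$ we have $\nu f(z)\leqslant C|\nu z|\,|z|$ for all $z$. So, for a bounded solution, $\nu Y$ is a submartingale after a BMO change of measure, and
\begin{equation}\label{max}
\nu Y_t\leqslant\|\nu Y_\infty\|_\infty.
\end{equation}
An invariant subspace $F$ is \emph{admissible} if it is of one of the following two types.
\begin{itemize}
\item \emph{Scalar type.} $F$ is a line. For $c\in F\setminus\{0\}$, define the quadratic form $Q_c$ on $\R^d$ by $f(c\otimes\zeta)=Q_c(\zeta)c$. Whenever $Q_c$ takes a positive value, there is $\nu\in\K$ with $\nu c>0$.
\item \emph{Linear type.} $f$ vanishes on $F^d$, and $F$ has property $(*)$.
\end{itemize}

\begin{thm}\label{thm:wp}
The following statements are equivalent.
\begin{enumerate}
\item The system is well posed.
\item Uniqueness holds and the system has an a priori bound.
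\item There are invariant subspaces $0=E_0\subset E_1\subset\dots\subset E_m=\R^N$ such that each $E_j/E_{j-1}$ is admissible for the quotient system on $\R^N/E_{j-1}$.
\end{enumerate}
In that case every maximal chain of distinct invariant subspaces has the property in 3.
\end{thm}

We use two propositions, whose proofs follow that of the theorem.

\begin{prop}\label{prop:lift}
Let $F$ be admissible and let $(\bar Y,\bar Z)$ be a bounded solution of the quotient system. For each bounded $\xi$ that projects to $\bar Y_\infty$, there is exactly one bounded solution with terminal value $\xi$ that projects to $(\bar Y,\bar Z)$.
\end{prop}

\begin{prop}\label{prop:line}
If the system has an a priori bound, every invariant line is of scalar type.
\end{prop}

\paragraph{Proof of Theorem \ref{thm:wp}.}
Statement 3 implies statement 1, by Proposition \ref{prop:lift} and induction on $m$.

Assume statement 1. We use a gluing argument similar to one in \cite[Section 2]{Jac}. Suppose that there are bounded solutions $Y^n$ with $|Y^n_\infty|\leqslant R$ and $|Y_0^n|\to\infty$. Let $(\Omega_n)$ be a partition of the probability space into $\F_1$-measurable events of positive probability. Let $\hat Y^n$ be the copy of $Y^n$ started at time $1$ and driven by $W_{1+\cdot}-W_1$. Put $\xi=\hat Y^n_\infty$ on $\Omega_n$, and let $Y$ be the bounded solution for $\xi$.

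For fixed $n$, replace $Y$ by $\hat Y^n$ on $[1,\infty]\times\Omega_n$. Complete the result on $[0,1]$, using existence on that horizon. This is a bounded solution for $\xi$, so it equals $Y$. Hence $Y_1=Y_0^n$ on $\Omega_n$ for every $n$, and $Y$ is unbounded. This contradiction proves statement 2.

Assume statement 2, and let $F$ be any minimal subspace. If $F$ is a line, it is admissible by Proposition \ref{prop:line}. Otherwise $F$ has property $(*)$ by Proposition \ref{prop:star}, and Proposition \ref{prop:rigid} applies.

In the second case of that proposition, $F$ would contain the geodesic given by $y^1+iy^2=\ln(1+is)$, with the other coordinates zero. It satisfies $|y(s)-y(-s)|\leqslant\pi$ and $|y(s)|\to\infty$. Take the solution \eqref{geo} on $[-s,s]$, started at $0$, and translate it by $-y(s)$. Its terminal value is bounded by $\pi$ and its initial value is $-y(s)$. This contradicts the a priori bound. So the first case holds, and $F$ is of linear type.

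By Proposition \ref{prop:lift}, every bounded solution of the quotient system lifts, with terminal value in a fixed complement of $F$. So the quotient system again satisfies statement 2. Induction on $N$ gives statement 3 for every maximal chain.
\cqfd

\paragraph{Proof of Proposition \ref{prop:lift}.}
Identify the quotient with a complement of $F$. The component $(U,V)$ of the solution in $F$ must satisfy
\begin{equation}\label{fibre}
dU=-\big(f(V)+Df(\bar Z)V+q(\bar Z)\big)dt+V\,dW,\qquad U_\infty=\eta.
\end{equation}
Here $q$ is a quadratic map and $\eta$ is the component of $\xi$ in $F$.

Suppose that $F$ is of linear type, so that $f(V)=0$. For $z\in F^d$ we have $S^z=I$, and $(*)$ forces $\phi z=0$. Thus $\phi$ vanishes on $F$, and $\phi X^{\bar Z}=\phi(\bar Y-\bar Y_0)$ is bounded. Lemma \ref{lem:ui} therefore applies to $S=S^{\bar Z}$. With \eqref{lin} and the energy inequalities, it shows that any bounded solution is given by
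$$U_t=\E_t\Big[S_t^{-1}S_\infty\eta+\int_t^\infty S_t^{-1}S_s\,q(\bar Z_s)\,ds\Big],$$
and that this formula defines a bounded process. Martingale representation provides $V$, and It\^o's formula for $|U|^2$ shows that $V\in\BMO$.

Suppose now that $F=\R c$ is of scalar type, and identify $F$ with $\R$ through $c$. The difference of two bounded solutions of \eqref{fibre} solves a scalar linear equation with a BMO coefficient, so it is zero.

For existence, let $\tau_n$ be the first time at which $\int_0^t|\bar Z|^2ds=n$, and replace $\bar Z$ by $\bar Z\one_{[0,\tau_n]}$. By \cite{BH08}, a scalar BSDE has a solution with bounded first component if its generator is continuous in $z$ and dominated in absolute value by $\alpha_t+C|z|^2$, with $\int\alpha_t\,dt$ and the terminal value bounded. Let $(U^n,V^n)$ be such a solution. It\^o's formula for $e^{\lambda U^n}$, with $\lambda$ large, bounds $\|V^n\|_{\BMO}$ in terms of $\|U^n\|_\infty$ and $\|\bar Z\|_{\BMO}$.

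We bound $U^n$ from above, uniformly in $n$. If $Q_c\leqslant0$, remove the linear term by a change of measure, and use the reverse H\"older and energy inequalities. Otherwise take $\nu\in\K$ with $\nu c>0$, and apply \eqref{max} to the solution $U^nc+\bar Y_{\cdot\wedge\tau_n}$ of the full system. Replacing $c$ by $-c$ gives the lower bound. So $\|U^n\|_\infty$ and $\|V^n\|_{\BMO}$ are bounded uniformly in $n$.

For $m>n$, the difference $U^m-U^n$ solves a linear equation with zero terminal value and a coefficient that is uniformly bounded in BMO. Its source term vanishes on $\{\tau_n=\infty\}$, an event whose probability tends to $1$. The integral of the absolute value of this source is bounded in every $L^p$. By the reverse H\"older and Doob inequalities, $\E\sup_t|U^m_t-U^n_t|^2\to0$. It\^o's formula then gives $\E\int|V^m-V^n|^2dt\to0$. The limit is a bounded solution of \eqref{fibre}.
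\cqfd

\paragraph{Proof of Proposition \ref{prop:line}.}
Let $\R c$ be invariant. Suppose that $Q_c(\zeta)>0$ for a unit vector $\zeta$, but that no $\nu\in\K$ has $\nu c>0$. Then $N\geqslant2$. Use coordinates $y=(y^1,\bar y)$ in which $c$ is the first basis vector. For a row vector $p$ of length $N-1$, put
$$\Pi(p,\bar z)=(1,p)f(z),\qquad\text{where }z=(-p\bar z,\bar z).$$
Since $(1,p)\notin\K$, the continuous function $p\mapsto\max_{|\bar z|=1}\Pi(p,\bar z)$ is positive. The choice $\bar z=(p^\top/|p|)\otimes\zeta$ shows that it is at least $Q_c(\zeta)|p|^2-C(1+|p|)$. So there is $\delta>0$ such that
$$\max_{|\bar z|=1}\Pi(p,\bar z)\geqslant3\delta(1+|p|^2)\qquad\text{for all }p.$$
On the ball $\{|\bar y|<1/\delta\}$, the function $\theta(\bar y)=-\delta^{-1}\ln(1-\delta^2|\bar y|^2)$ satisfies $D^2\theta\leqslant2\delta(1+|D\theta|^2)I$. Hence at each point of the ball there is $\bar z$ with $|\bar z|=1$ and
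\begin{equation}\label{push}
\Pi(D\theta(\bar y),\bar z)-\tfrac12\tr\big(\bar z^\top D^2\theta(\bar y)\bar z\big)\geqslant2\delta.
\end{equation}

Fix $a>0$. On the compact set $\{\theta\leqslant a\}$ we can choose $\bar z$ as a Borel function of the point. By uniform continuity there is $\eps>0$ such that the left-hand side of \eqref{push} stays at least $\delta$ when $\bar y$ moves by at most $\eps$ within this set.

Start from $Y_0=(a,0)$ and let $dY=-f(Z)dt+Z\,dW$. Take $\bar Z$ piecewise constant, updating it each time $\bar Y$ has moved by $\eps$, and put $Z^1=-D\theta(\bar Y)\bar Z$. Stop when $Y^1$ reaches $0$. The process $Y^1+\theta(\bar Y)$ has no martingale part, and it decreases at rate at least $\delta$. So $\bar Y$ stays in $\{\theta\leqslant a\}$, $Z$ is bounded, the update times do not accumulate, and we stop before time $a/\delta$.

This is a bounded solution with $|Y_\infty|\leqslant1/\delta$ and $|Y_0|=a$. As $a$ is arbitrary, there is no a priori bound.
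\cqfd

In applications an a priori bound usually comes from the following assumption. For quadratic $f$ it is the condition (wAB) of \cite{XZ}.

\paragraph{Assumption C.} Every linear form on $\R^N$ is a finite sum of elements of $\K$.

\medskip
We call $f$ \emph{triangular} if, in some basis, each $f^i$ depends only on $z^1,\dots,z^i$.

\begin{cor}\label{cor:tri}
Under Assumption C, uniqueness holds if and only if $f$ is triangular. The system is then well posed.
\end{cor}

\paragraph{Proof of Corollary \ref{cor:tri}.}
Assumption C gives an a priori bound, by \eqref{max}, and it makes every invariant line admissible.

It also passes to the quotient by an invariant line $\R c$. Indeed, write a form vanishing on $c$ as a sum of elements of $\K$. This sum can be regrouped into elements of $\K$ that vanish on $c$, and pairs $\nu_1+\nu_2$ with $\nu_i\in\K$ and $\nu_1c=-\nu_2c>0$. If $(\nu_1+\nu_2)z=0$, we can add a matrix $c\otimes\zeta$ to $z$ so that $\nu_1z=\nu_2z=0$. This does not change $(\nu_1+\nu_2)f(z)$, which is therefore nonpositive. By Theorem \ref{thm:wp}, a triangular system satisfying Assumption C is thus well posed.

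Conversely, assume uniqueness, and let $F$ be a minimal subspace. By Theorem \ref{thm:wp} it is admissible. Suppose that $\dim F\geqslant2$, so that $f$ vanishes on $F^d$. Take $\nu\in\K$ that does not vanish on $F$, and $w\in(F\cap\ker\nu)^d$. For $z\in(\ker\nu)^d$ and all real $t$,
$$\nu f(z+tw)=\nu f(z)+t\,\nu Df(z)w\leqslant0,$$
so $\nu Df(z)w=0$. The same equality holds for $z\in F^d$, hence for all $z$. So $F\cap\ker\nu$ is invariant, which contradicts minimality. Thus $F$ is a line. The quotient is well posed and satisfies Assumption C, and we conclude by induction.
\cqfd

\begin{rem}
\rm We close with four examples.
\begin{itemize}
\item The generators $f^i(z)=z^i(z^1+z^2)-\frac{\alpha_i}2(z^i)^2$, with $N=2$ and $d=1$, satisfy Assumption C. They are triangular exactly when $(\alpha_1-1)(\alpha_2-1)=1$. This is the uniqueness criterion of \cite{Wang}.

\item Radner equilibria among $N\geqslant2$ exponential agents \cite{KXZ,XZ} are described by
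$$f^i(z)=-\tfrac12(z^i_2)^2+\tfrac12\lambda^2-\lambda z^i_1,\qquad\lambda=\sum_j\alpha_jz_1^j,$$
with $d=2$ and positive weights $\alpha_j$ of sum $1$. The forms $-y^i$ and $\sum_j\alpha_jy^j$ belong to $\K$, so Assumption C holds. No nonzero form $v$ makes $vf(z)$ a function of $vz$, so $f$ is not triangular. Hence some bounded endowments give two bounded solutions.

\item The system $f^1=\frac12|z^1|^2$, $f^2=\frac12|z^2|^2+\kappa|z^1|^2$ is well posed exactly when some form $(p,1)$ belongs to $\K$. This means $p^2+p+2\kappa\leqslant0$ for some $p$, that is, $\kappa\leqslant1/8$.

\item Blocks of linear type cannot be dispensed with. Let $N=3$, $d=1$, $f^1=0$ and $f^2+if^3=\lambda z^1(z^2+iz^3)$, with $\lambda=\alpha+i\beta$ and $\beta\neq0$. The plane $\{y^1=0\}$ is minimal, so $f$ is not triangular. For $\phi y=py^1$ and the Euclidean norm, the left-hand side of $(*)$ equals
$$|v|\exp\Big(\tfrac t2(z^1)^2\big((\alpha-p)^2-\alpha^2+\beta^2\big)\Big).$$
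Since all norms are equivalent, the system is well posed exactly when $|\beta|\leqslant|\alpha|$.
\end{itemize}
\end{rem}

\end{document}
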